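\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amssymb,enumerate,cite}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cEnd}{\mathcal{E}\mathrm{nd}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-non}{Theorem}
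\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{FROBENIUS-INVARIANT FAMILIES OF VECTOR BUNDLES OVER SMOOTH ALGEBRAIC CURVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frobenius pullback is a rational self-map of the moduli space of stable bundles over a curve, undefined wherever stability is lost. We ask on which invariant subvarieties it is a morphism. Over $\overline{\FF}_p$, we prove that a complete one is built, on an \'etale cover of the curve, from line bundles and from families of $p$-rank zero. If the Verschiebung is separable on it, only line bundles occur. For an ordinary curve and trivial determinant, we prove that no open subset will do. As an application, a representation of the fundamental group in $\PGL_r(\FF_q[[t]])$ of degree prime to $r$ is either virtually abelian or degenerates to a bundle destabilized by a power of Frobenius.
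\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\ge 2$ over $k=\overline{\FF}_p$, and let $M(r,\Lambda)$ be the moduli space of stable bundles of rank $r\ge2$ and determinant $\Lambda$. Choose $q=p^f$ and a line bundle $N$ with $N^r\cong\Lambda^{q-1}$. The rule
$$
\Phi(E)=(F_{\abs}^f)^*E\otimes N^{-1}
$$
defines a rational self-map of $M(r,\Lambda)$. If all data are defined over $\FF_q$, it is the composition of the Frobenius of $M(r,\Lambda)$ with the \emph{generalized Verschiebung} $V$. In rank one, these are multiplication by $q$ and the Verschiebung of the Jacobian. In higher rank, they are undefined at the \emph{Frobenius-destabilized} bundles, whose pullbacks are not semistable.

Such bundles were studied by D.~Gieseker \cite{Gie}, and they exist over every curve by a theorem of H.~Lange and C.~Pauly \cite{LP}. The most unstable ones are the subject of K.~Joshi and C.~Pauly \cite{JP} and of Y.~Zhao \cite{Zhao}. For the degree of $V$, see B.~Osserman \cite{Oss} and S.~Zhang \cite{Zhang}. L.~Ducrohet and V.~B.~Mehta \cite{DM} proved that periodic bundles are Zariski dense. Y.~Laszlo \cite{Las} found a one-parameter family of bundles fixed by a power of Frobenius, and H.~Brenner and A.~St\"abler \cite{BS} studied how strong semistability varies in families.

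In this paper we ask whether an invariant family can avoid the destabilized bundles altogether. We consider subvarieties $T\subset M(r,\Lambda)$ with the following property:
\begin{enumerate}[($*$)]
\item for every $E\in T$, the bundle $\Phi(E)$ is stable and belongs to $T$.
\end{enumerate}
There is an evident source of complete examples. If $\pi$ is an \'etale cover of degree $r$, prime to $\deg(\Lambda)$, then the bundles $\pi_*L$ of determinant $\Lambda$, with $L$ a line bundle, form a closed subset with property ($*$). Kummer and Prym loci of this kind have served to compute $V$ in small genus (cf.~\cite{LasP,Duc}). Our main result is a converse.

\begin{thm-non}[Lem.~\ref{lem-subvariety} and Thm.~\ref{thm-structure}]
Let $T\subset M(r,\Lambda)$ be a complete irreducible subvariety of positive dimension with property \textup{($*$)}. There is a finite \'etale cover $\pi:X'\rightarrow X$ such that:
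\begin{enumerate}[(i)]
\item for every $E\in T$, the bundle $\pi^*E$ is a direct sum of bundles which, up to twisting by line bundles, belong to finitely many invariant families of $p$-rank zero;
\item if $V$ is separable on $T$, then $\pi^*E$ is a direct sum of line bundles for every $E\in T$.
\end{enumerate}
\end{thm-non}
\noindent
A family has \emph{$p$-rank zero} if, on its image in moduli, $V$ is purely inseparable and has an iterate with vanishing differential (cf.~Def.~\ref{defn-prank}). For an abelian variety this is the usual notion.

The proof reads the universal family over $X\times T$ in both directions. It is also a family of bundles over $T$ parametrized by $X$, and invariance forces these bundles to be numerically flat. Their own Frobenius orbits are therefore bounded, and we study the Zariski closure of these orbits in a moduli space of bundles over $T$. The use of such closures, and of E.~Hrushovski's theorem on periodic points, follows H.~Esnault and V.~B.~Mehta \cite{EM} and \cite{DM}.

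At the opposite extreme from complete subvarieties are the open ones. Write $\Bun$ for the stack of all rank-$r$ bundles with trivialized determinant.

\begin{thm-non}[Thm.~\ref{thm-open} and Cor.~\ref{cor-open}]
Suppose $X$ is ordinary. If a nonempty open substack of $\Bun$ is preserved by Frobenius pullback, then its complement has codimension greater than $(r-1)g$. In particular, no nonempty open subset of $M(r,\cO_X)$ is preserved by Frobenius pullback.
\end{thm-non}
\noindent
Here the main ingredients are the cohomology of $\Bun$ and M.~Raynaud's theta divisor \cite{Ray}.

Over the complex numbers, C.~Simpson \cite{Sim} proved that every representation of the fundamental group of a smooth projective variety deforms to a variation of Hodge structure. In characteristic $p$, a Frobenius-destabilized bundle gives rise to a system of Hodge bundles, through the Harder-Narasimhan filtration and the canonical connection of its pullback. Our last result is in the spirit of Simpson's. A representation $\rho:\pi_1(X)\rightarrow\PGL_r(\FF_q[[t]])$ defines a projective bundle over $X$ by reduction modulo $t$, hence a degree in $\mathbb{Z}/r\mathbb{Z}$. If this degree is prime to $r$, then $\rho$ defines a formal arc in some $M(r,\Lambda)$.

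\begin{thm-non}[Thm.~\ref{thm-rep}]
Let $\rho:\pi_1(X)\rightarrow\PGL_r(\FF_q[[t]])$ be a continuous representation of degree prime to $r$ whose image is not virtually abelian. Then the Zariski closure of its arc contains a stable bundle that is not strongly semistable.
\end{thm-non}

The classification is incomplete in two respects. We do not know whether families of $p$-rank zero can contribute anything beyond line bundles to (i). We also do not treat all invariant subvarieties that meet the strictly semistable locus (cf.~Rem.~\ref{rem-limits}).

\section{Preliminaries}

We begin with notation. A \emph{finite cover} of $X$ is a finite morphism from a connected smooth projective curve. The absolute Frobenius of any scheme is $F_{\abs}$. For a variety $Y$ over $\FF_q$, we write $F_Y$ for its $q$-Frobenius endomorphism, and also for the base change of that endomorphism to $k$.

A \emph{family} of rank $r$ parametrized by $T$ is an Azumaya algebra $\cA$ of degree $r$ over $X\times T$. By Tsen's theorem, its fiber at a geometric point $t$ is $\cA_t=\cEnd(E_t)$, where the bundle $E_t$ is determined up to twisting by a line bundle. We call $E_t$ a \emph{member} of the family. The restriction of $\cA$ to $\{x\}\times T$ is denoted by $\cA_x$. The vector bundle $\cA$ is self-dual and has trivial determinant, and $\ad(\cA)=\cA/\cO$ is the sheaf of its $\cO$-linear derivations.

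Let $\SU_X(n)$ be the projective moduli space of semistable rank-$n$ bundles with trivial determinant.

\begin{lem}
\label{lem-finite}
Let $B\subset\SU_X(n)$ be a closed subvariety consisting of strongly semistable bundles. Pulling back along a finite cover $X'\rightarrow X$ defines a finite morphism $B\rightarrow\SU_{X'}(n)$. Likewise, pulling back families along the absolute Frobenius of their total space defines a finite morphism $B\rightarrow\SU_X(n)$.
\end{lem}
\begin{proof}
Both operations define morphisms on the open subset where the pullback is semistable (cf.~\cite[Thm.~A.6]{Oss}), and this subset contains $B$. By Grothendieck-Riemann-Roch, the degree of the ample determinant line bundle on a family over a complete curve is the second Chern number of the family. The two operations multiply this number by $\deg(X'/X)$ and by $p^2$, respectively. Hence they contract no curve in $B$.
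\end{proof}

A vector bundle over a projective variety is \emph{numerically flat} if both it and its dual are nef. This class is closed under pullbacks and tensor operations. The next lemma is well known in the smooth case (cf.~\cite{DPS}).

\begin{lem}
\label{lem-flat}
Let $T$ be a normal projective variety of dimension $n>0$, let $H$ be an ample divisor, and let $\cG$ be a numerically flat bundle over $T$.
\begin{enumerate}[(i)]
\item A saturated subsheaf of $\cG$ has $H$-degree at most zero. If its degree is zero, it is a numerically flat subbundle.
\item A nonzero section of $\cG$ vanishes nowhere.
\item A generically bijective map between numerically flat bundles is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
A saturated subsheaf $\mathcal{S}$ defines a rational section of a Grassmann bundle of $\cG$. Let $\hat T$ be the closure of its image, and let $Q$ be the determinant of the dual of the tautological subbundle over $\hat T$. Then $Q$ is nef, it is ample on the fibers of $\hat T\rightarrow T$, and $Q\cdot H^{n-1}=-\deg(\mathcal S)$. This gives the inequality.

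Suppose equality holds. Since $H$ is big and nef on $\hat T$, we get $Q\cdot A^{n-1}=0$ for an ample divisor $A$ on $\hat T$. So the nef bundle $Q$ is numerically trivial. Thus $\hat T\rightarrow T$ is finite, hence an isomorphism. The dual of $\mathcal S$ is now a nef bundle with numerically trivial determinant, so $\mathcal S$ is numerically flat.

For (ii), the saturation of the section has nonnegative degree. By (i) it is a numerically trivial line subbundle, and a nonzero section of such a bundle has no zeros. For (iii), apply (ii) to the determinant.
\end{proof}

We will use three known theorems.

\begin{thm}[A.~Langer]
\label{thm-bounded}
The numerically flat bundles of a given rank over a normal projective variety over $k$ form a bounded family.
\end{thm}
\begin{proof}
See \cite{Lan}, or \cite[\S2]{DW} for a more general statement.
\end{proof}

\begin{thm}[H.~Lange, U.~Stuhler]
\label{thm-LS}
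A bundle $E$ over $X$ with $(F_{\abs}^n)^*E\cong E$ for some $n>0$ becomes trivial on a finite \'etale cover. Consequently, as $k=\overline{\FF}_p$, every strongly semistable bundle of degree zero becomes trivial on a finite cover.
\end{thm}
\begin{proof}
The first statement is in \cite{LS}. For the second, the pullbacks $(F_{\abs}^n)^*E$ are semistable and defined over one finite field, so two of them are isomorphic.
\end{proof}

\begin{thm}[E.~Hrushovski]
\label{thm-hrushovski}
Let $T$ be a geometrically irreducible variety over $\FF_q$, let $V:T\rightarrow T$ be a dominant morphism, and let $U\subset T$ be a nonempty open subset. Then $V(t)=F_T^m(t)$ for some $t\in U(k)$ and some $m>0$.
\end{thm}
\begin{proof}
See \cite{Hru}, or \cite{Var} for a geometric proof.
\end{proof}

Finally, Cartier's theorem \cite[Thm.~5.1]{Kat} has the following consequence.

\begin{lem}
\label{lem-cartier}
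Let $Y\rightarrow S$ be a smooth morphism with relative Frobenius $F:Y\rightarrow Y^{(1)}$. Let $\cB$ and $\cB'$ be Azumaya algebras over $Y^{(1)}$, and let $u:F^*\cB\rightarrow F^*\cB'$ be an isomorphism. The difference of the two canonical connections is a section of $\ad(F^*\cB)\otimes\Omega_{Y/S}$. It vanishes if and only if $u$ is the pullback of an isomorphism $\cB\rightarrow\cB'$.\qed
\end{lem}

\section{Complete Frobenius-invariant families}

\begin{defn}
\label{defn-invariant}
Suppose $X$ is defined over $\FF_q$. An \emph{invariant family} $(T,V,\cA)$ consists of the following data over $\FF_q$:
\begin{enumerate}[(i)]
\item a geometrically integral, normal projective variety $T$ of positive dimension;
\item a morphism $V:T\rightarrow T$ such that $V^*H$ is numerically equivalent to $qH$ for some ample divisor $H$;
\item a family $\cA$ over $X\times T$, together with an isomorphism of algebras
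\begin{equation}
\label{eq-tau}
\tau:(1\times V)^*\cA\xrightarrow{\sim}(F_X\times 1)^*\cA
\end{equation}
\end{enumerate}
\end{defn}

\noindent
By (ii), the morphism $V$ is finite and surjective. We will freely replace $(q,V)$ by $(q^n,V^n)$. Thus any finite amount of data over $k$ may be assumed to be defined over $\FF_q$.

\begin{lem}
\label{lem-subvariety}
The normalization $T$ of a complete irreducible subvariety $T_0\subset M(r,\Lambda)$ of positive dimension with property \textup{($*$)} carries an invariant family whose members are the bundles in $T_0$.
\end{lem}
\begin{proof}
Replace $\Phi$ by an iterate so that $X$, $\Lambda$, $N$ and $T_0$ are defined over $\FF_q$. Then $\Phi=V\circ F_{M(r,\Lambda)}$, where $V(E)=F_X^*E\otimes N^{-1}$. So $V$ is a morphism from $T_0$ to itself. Scalars act trivially on the endomorphism algebra of the universal bundle over the moduli stack. That algebra therefore descends to an algebra $\cA$ over $X\times M(r,\Lambda)$, and it satisfies \eqref{eq-tau} over $T_0$.

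The ample determinant class $H$ is a positive multiple of the pushforward of $c_2(\cA)$. Since $F_X$ has degree $q$, we get $V^*H\equiv qH$ on $T_0$. In particular $V$ is surjective, so it lifts to $T$.
\end{proof}

\begin{lem}
\label{lem-both}
In an invariant family, $\cA_t$ is strongly semistable for every geometric point $t$ of $T$, and $\cA_x$ is numerically flat for every $x\in X(k)$.
\end{lem}
\begin{proof}
The bundles $(F_X^n)^*\cA_t\cong\cA_{V^n(t)}$ have degree zero and bounded $\mu_{\max}$. Hence they are all semistable.

For the second statement, twist $\cA$ by an ample line bundle over $X\times T$ so that it is globally generated. This gives a constant $b$ with the following property: for every $x\in X(k)$ and every morphism $\nu:C\rightarrow T$ from a smooth projective curve, each quotient bundle of $\nu^*\cA_x$ has slope at least $-b\deg(\nu^*H)$.

Given such a quotient $Q$, choose a cover $h:C_n\rightarrow C$ and a morphism $\nu_n:C_n\rightarrow T$ with $V^n\circ\nu_n=\nu\circ h$. By \eqref{eq-tau}, the bundle $h^*Q$ is a quotient of $\nu_n^*\cA_{F_X^n(x)}$. Hence
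$$
\mu(Q)\ge-\frac{b\deg(\nu_n^*H)}{\deg(h)}=-\frac{b\deg(\nu^*H)}{q^n}
$$
for all $n$. So $\cA_x$ is nef. Being self-dual, it is numerically flat.
\end{proof}

The lemma provides a classifying morphism $c:T\rightarrow\SU_X(r^2)$, given by $t\mapsto\cA_t$. Let $\bar T$ be its image. By Lem.~\ref{lem-finite} and \eqref{eq-tau}, pullback along $F_X$ defines a finite surjection $\bar V:\bar T\rightarrow\bar T$ with $c\circ V=\bar V\circ c$.

\begin{defn}
\label{defn-prank}
An invariant family has \emph{$p$-rank zero} if $\bar V$ is purely inseparable and $(\bar V^n)^*k(\bar T)\subset k(\bar T)^p$ for some $n$. It is \emph{primitive} if its geometric generic member is simple, and remains so on every finite cover of $X$ defined over $k$.
\end{defn}

\noindent
Put $K=k(T)$. A primitive family satisfies
\begin{equation}
\label{eq-primitive}
H^0(X'_K,\ad(\cA))=0\quad\text{for every finite cover $X'\rightarrow X$}
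\end{equation}
Indeed, the obstruction to lifting a section of $\cA/\cO$ to $\cA$ lies in $H^1(X',\cO)\otimes K$. The space $H^1(X',\cO)$ is spanned by classes fixed by Frobenius and classes killed by a power of it. So it dies on a further finite cover, composed of Artin-Schreier covers and Frobenius morphisms. On that cover, a nonzero section of $\ad(\cA)$ would lift to a nonscalar endomorphism.

We first decompose an invariant family into primitive ones.

\begin{prop}
\label{prop-decompose}
Let $(T,V,\cA)$ be an invariant family whose general member is stable. After passing to an iterate, there exist a finite \'etale cover $\pi:X'\rightarrow X$, a finite \'etale morphism $S\rightarrow T$, a lift of $V$ to $S$ that is bijective on fibers, and a family $\cA'$ over $X'\times S$ with members $G_s$, such that:
\begin{enumerate}[(i)]
\item over each component of $S$, these data form a primitive invariant family;
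\item for every $t\in T(k)$, we have $\pi^*E_t\cong\bigoplus_{s\mapsto t}G_s^{\oplus m_s}$, for suitable twists of the $G_s$.
\end{enumerate}
Moreover, over the generic point of $T$, the algebra $\cA'$ is the centralizer of $H^0(X'_K,\cA)$ in $\cA$.
\end{prop}
\begin{proof}
For a finite cover $X'$, put $D=H^0(X'_K,\cA)$. Evaluation at any point of $X'$ is injective on $D$, by the first part of Lem.~\ref{lem-both}. So we may choose $X'$ with $\dim_K(D)$ maximal.

By \eqref{eq-tau}, the space of sections of $(F_{X'}\times1)^*\cA$ over $X'_K$ is $V^*D$, which has the same dimension as $D$. This has two consequences. First, $\tau$ induces an isomorphism of algebras $V^*D\cong D$. Second, we may take $X'$ to be Galois over $X$, since every finite cover is dominated by a Galois cover composed with a power of Frobenius. An inertia group acts trivially on the fiber of $\cA$ at its fixed point, hence on $D$. So we may even take $X'$ to be Galois and \'etale. The pullback of a stable bundle along such a cover is polystable. Thus $D$ is a separable $K$-algebra.

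We now extend $D$ over $T$. For a nonempty finite set $\Sigma\subset X'(k)$, evaluation embeds $D$ in the generic fiber of $\bigoplus_{x\in\Sigma}\cA_x$. Let $\cD_\Sigma$ be the corresponding saturated subsheaf. We may assume the points of $\Sigma$ are rational. Then $\tau$ identifies $V^*\cD_\Sigma$ with $\cD_\Sigma$ outside codimension two. Since $V^*$ multiplies $H$-degrees by $q$, we obtain $\deg(\cD_\Sigma)=0$. By Lem.~\ref{lem-flat}, the sheaf $\cD_\Sigma$ is a numerically flat subbundle, and the projections $\cD_\Sigma\rightarrow\cD_{\{x\}}$ are isomorphisms.

So there is a single numerically flat bundle of algebras $\cD$, with generic fiber $D$, which is a subbundle of every $\cA_x$. A local section of $\cD$, viewed as a rational section of $\cA$, has no poles, because its restrictions to the $\{x\}\times T$ have none. Hence $\cO_{X'}\boxtimes\cD$ is a subbundle of $\cA$.

In the same way, the center of $D$ extends to a numerically flat subbundle $\cZ\subset\cD$. Its trace form is generically nondegenerate, hence nondegenerate by Lem.~\ref{lem-flat}(iii). So $S=\Spec(\cZ)$ is \'etale over $T$. The map
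$$
\cD\otimes_{\cZ}\cD^{\mathrm{op}}\rightarrow\cEnd_{\cZ}(\cD)
$$
is generically bijective, and both sides are direct summands of numerically flat bundles. Therefore $\cD$ is an Azumaya algebra over $S$.

Let $\cA'$ be the centralizer of $\cO_{X'}\boxtimes\cD$ in $\cA$. \'Etale locally, $\cD=\prod\cEnd(W_i)$ and $\cA=\cEnd(\bigoplus W_i\otimes\cG_i)$, so that $\cA'=\prod\cEnd(\cG_i)$. Thus $\cA'$ is a family over $X'\times S$ satisfying (ii). The isomorphism $V^*\cZ\cong\cZ$ lifts $V$ to $S$, and $\tau$ restricts to $\cA'$. An iterate of $V$ preserves each component of $S$, and the pullback of $H$ is ample there. Finally, by the maximality of $D$, a generic section of $\cA'$ over any further finite cover lies in $D$, hence in the center of $D$. This proves (i).
\end{proof}

The next two propositions show that primitive families have $p$-rank zero.

\begin{prop}
\label{prop-insep}
In a primitive invariant family, $\bar V$ is purely inseparable.
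\end{prop}
\begin{proof}
For a finite surjection $a:S\rightarrow T$ from a normal variety, consider the vector bundle
$$
\cC(a)=(\mathrm{pr}_X)_*(1\times a)^*\ad(\cA)
$$
over $X$. We claim that it is always zero. Its rank is at most $r^2-1$, by Lem.~\ref{lem-both} and Lem.~\ref{lem-flat}(ii). Choose $a$ for which the rank is maximal. If $a'$ factors through $a$, then $\cC(a)$ is saturated in $\cC(a')$, because pullback preserves the order of vanishing along $\{x\}\times S$. So $\cC(a)=\cC(a')$. It follows that all choices of maximal rank give the same bundle $\cC$.

Flat base change and \eqref{eq-tau} give $F_X^*\cC(a)\cong\cC(V\circ a)$, so $F_X^*\cC\cong\cC$. Since $\cC$ is defined over a finite field, Thm.~\ref{thm-LS} shows that it is trivial on a finite cover. By \eqref{eq-primitive}, it is zero.

Now let $a,b:S\rightarrow T$ be two finite surjections with $V^n\circ a=V^n\circ b$. The algebras $(1\times a)^*\cA$ and $(1\times b)^*\cA$ become isomorphic after pulling back along $F_X^n\times1$. Factor $F_X^n$ into relative Frobenius morphisms of degree $p$. Since $\cC(a)=0$, the obstruction of Lem.~\ref{lem-cartier} vanishes at each step. So the two algebras are already isomorphic, and $c\circ a=c\circ b$.

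Apply this to the normal closure of $K$ over $(V^n)^*K$. We find that every element of $k(\bar T)$ is purely inseparable over $(V^n)^*K$. Let $K_1$ be the algebraic closure of $k(\bar T)$ in $K$. Since $k(\bar T)$ is algebraic over $(V^n)^*k(\bar T)$, its elements are then purely inseparable over $(V^n)^*K_1$. So the separable degree of $\bar V^n$ is at most $[K_1:k(\bar T)]$ for every $n$. Hence it equals one.
\end{proof}

\begin{prop}
\label{prop-nilpotent}
In a primitive invariant family, $(\bar V^n)^*k(\bar T)\subset k(\bar T)^p$ for some $n$.
\end{prop}
\begin{proof}
Suppose not. Then the generic ranks of the differentials $d\bar V^n$ are equal to some $\delta>0$ for all $n\ge s$. Throughout the proof we work over $\FF_q$.

\smallskip
\noindent\emph{Step 1: a fixed point.} Let $U\subset T$ be the open set of smooth points $t$ such that $c$ is flat at $t$, the points $c(t)$, $\bar V^sc(t)$ and $\bar V^{2s}c(t)$ are smooth on $\bar T$, and both $d\bar V^s$ and $d\bar V^{2s}$ have rank $\delta$ at $c(t)$. Thm.~\ref{thm-hrushovski} gives a point $t_0\in U(k)$ that $V^s$ sends to one of its Galois conjugates. Then $t_0$ is periodic, and its $V^s$-orbit lies in $U$. Along this orbit, each differential of $\bar V^s$ maps the image of the preceding one isomorphically onto its own image. So the differential of the return map at $c(t_0)$ is not nilpotent.

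After passing to an iterate, $t_0$ is rational and fixed by $V$, and $1$ is an eigenvalue of this differential. Thus there is a local function $h$ on $\bar T$ such that every $(\bar V^n)^*h$ vanishes to order exactly one at $c(t_0)$.

Let $\fm$ be the maximal ideal at $t_0$. As $c$ is flat at $t_0$, it induces an injection of complete local rings. By Chevalley's lemma, the $\fm$-adic orders of the functions $(V^n)^*c^*h$ are bounded by some $e_0$. Let $N_m\subset T$ be the finite subscheme defined by
$$
\{u\in\cO_{T,t_0}\ :\ (V^n)^*u\in\fm^m\text{ for }n\gg0\}
$$
Then $V^*$ is injective on $\cO(N_m)$, so $V$ restricts to an automorphism of $N_m$. Moreover,
\begin{equation}
\label{eq-unbounded}
(c^*h)^j\neq0\text{ on }N_m\quad\text{whenever }je_0<m
\end{equation}

By Lang's theorem, $\cA_{t_0}$ has a $\tau$-compatible trivialization over a finite \'etale cover $X_1\rightarrow X$. We pull $\cA$ back to $X_1\times T$, and put $\cA^{(n)}=(F_{\abs}^n)^*\cA$, using the absolute Frobenius of $X_1\times T$. We will find an $n$ for which $\cA^{(n)}$ is trivial over $X_1\times N_m$ for all $m$. By Lem.~\ref{lem-finite}, $c$ then maps every $N_m$ into one finite subscheme of $\bar T$. This contradicts \eqref{eq-unbounded}.

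\smallskip
\noindent\emph{Step 2: algebras over $T$.} Let $\mathfrak B$ be the stack of Azumaya algebras $\cB$ of degree $r$ over $T$, equipped with a framing $\cB|_{t_0}\cong\Mat_r$. It is algebraic and locally of finite type over $\FF_q$, with affine diagonal. For an $S$-point $y$, write $V^*y$, $\sigma y$ and $\Psi y$ for its pullbacks along $1\times V$, along $F_S\times 1$, and along the absolute Frobenius of $S\times T$. These are commuting endomorphisms of $\mathfrak B$. The algebras $\cA^{(n)}$ define morphisms $y_n:X_1\rightarrow\mathfrak B$ with
$$
y_{n+1}=\Psi y_n\quad\text{and}\quad V^*y_n\cong\sigma y_n
$$

Consider the open substack where no nonzero $\cO$-linear endomorphism of $\cB$ vanishes at $t_0$. It is an algebraic space, so isomorphisms between its points are unique when they exist. By Lem.~\ref{lem-both} and Lem.~\ref{lem-flat}(ii), it contains the image of every $y_n$. By Thm.~\ref{thm-bounded}, all these images lie in one open subspace $R$ of finite type.

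Let $\xi_n\in R$ be the image of the generic point under $y_n$. The closures of the sets $\{\xi_n:n\ge a\}$ decrease with $a$, so they stabilize at a reduced closed subspace $Z$. Every nonempty open subset of $Z$ contains infinitely many $\xi_n$. The map $\Psi$ sends a dense open subset of $Z$ dominantly to $Z$. Hence it permutes the generic points of $Z$, and induces finite extensions of their residue fields. The condition $V^*y\cong\sigma y$ is represented by a monomorphism of finite type to $Z$, and its image contains all $\xi_n$ with $n$ large. So it holds over a dense open subscheme $Z'\subset Z$, which we take to be normal.

\begin{claim}
\label{claim-insep}
The map $\Psi$ is purely inseparable at every generic point of $Z$.
\end{claim}

\noindent
Suppose not. Then some $\xi_n$ has two geometric preimages in $Z'$. So there are a finite extension $L$ of $\FF_q(X_1)$ and distinct points $y,y'\in Z'(L)$ with $\Psi y=\Psi y'=y_n|_L$. They define two canonical connections on $\cA^{(n)}$ over the smooth locus of $T_L$. Let $\theta$ be their difference, a section of $\ad(\cA^{(n)})\otimes\Omega_T$.

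If $\theta$ were zero, Lem.~\ref{lem-cartier} would give an isomorphism $y\cong y'$ over the smooth locus of $T_{\bar L}$. It would extend over $T_{\bar L}$ by normality. So $\theta\neq0$.

By uniqueness, the isomorphism $\tau:V^*y_n\cong\sigma y_n$ is obtained by applying $\Psi$ to $V^*y\cong\sigma y$, and also to $V^*y'\cong\sigma y'$. It is therefore horizontal for both connections. Thus, over the generic point of $T_L$,
\begin{equation}
\label{eq-theta}
\tau(V^*\theta)=\sigma\theta
\end{equation}
Let $X_2$ be the smooth projective curve with function field $L$, and let $e$ be the order of $\theta$ along $\{x\}\times T$, for a closed point $x\in X_2$. Then $\sigma\theta$ has order $qe$ there, while $V^*\theta$ has order at least $e$. Since $\tau$ is an isomorphism over all of $X_2\times T$, equation \eqref{eq-theta} gives $qe\ge e$. So $e\ge0$ for every $x$.

Consequently $\ad(\cA^{(n)})$ has a nonzero section over $X_2\times\Spec(\FF_q(T))$. After pulling back further, we may assume $p^n=q^a$. Then $\cA^{(n)}\cong(1\times V^aF_T^a)^*\cA$, and flat base change contradicts \eqref{eq-primitive}. The claim is proved.

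\smallskip
\noindent\emph{Step 3: triviality along $N_m$.} Let $\cB$ be an $S$-point of $\mathfrak B$ with an isomorphism $\tau:V^*\cB\cong\sigma\cB$. Let $P_m\rightarrow S$ classify the trivializations $\psi$ of $\cB$ along $N_m$ that satisfy $V^*\psi=\sigma\psi\circ\tau$. The space of all trivializations is a torsor under the smooth connected group $G=\mathrm{Res}_{N_m/\FF_q}\PGL_r$. Since $V^*$ is an automorphism of $G$ of finite order, the map $u\mapsto\sigma(u)^{-1}V^*(u)$ is a Lang isogeny. So $P_m\rightarrow S$ is finite and \'etale.

Let $\zeta$ be a generic point of $Z'$, and let $\kappa$ be the perfect closure of its residue field. By Claim~\ref{claim-insep}, for each $j$ the $\kappa$-point $\zeta$ equals $\Psi^jz_j$ for some $z_j\in Z'(\kappa)$. If $p^j\ge m$, then $F_{\abs}^j$ on $(N_m)_\kappa$ factors through the reduced point $t_0$. So the framing of $z_j$ trivializes $\Psi^jz_j$ along $N_m$. This trivialization is compatible with $\tau$, because $\tau$ is obtained by applying $\Psi^j$ to the framed isomorphism $V^*z_j\cong\sigma z_j$.

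Thus $P_m$ has a $\kappa$-point over $\zeta$. Being finite and \'etale, it has a section over the whole connected component $Z''$ of $Z'$ that contains $\zeta$. This component does not depend on $m$. Choose $n$ with $\xi_n\in Z''$. For every $m$, the finite \'etale cover $P_m\rightarrow X_1$ attached to $y_n$ has a rational section, hence a section. So $\cA^{(n)}$ is trivial over $X_1\times N_m$ for all $m$, as required in Step 1.
\end{proof}

\begin{lem}
\label{lem-point}
A primitive invariant family for which $\bar T$ is a point has rank one.
\end{lem}
\begin{proof}
The Jordan-H\"older factors of the geometric generic fiber of $\cA$ are then defined over $k$. By Thm.~\ref{thm-LS}, they become trivial on a finite cover. On that cover, the generic fiber of $\cA$ is a successive extension of trivial line bundles, and so is its quotient $\ad(\cA)$. By \eqref{eq-primitive}, this quotient is zero.
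\end{proof}

We can now prove the main result.

\begin{thm}
\label{thm-structure}
Let $(T,V,\cA)$ be an invariant family whose general member is stable. Then there are finite \'etale morphisms $\pi:X'\rightarrow X$ and $S\rightarrow T$, and invariant families $\{G_s\}$ of $p$-rank zero over $X'$ parametrized by the components of $S$, such that
$$
\pi^*E_t\cong\bigoplus_{s\mapsto t}G_s^{\oplus m_s}\quad\text{for all }t\in T(k)
$$
If $V$ is separable, then every $G_s$ is a line bundle.
\end{thm}
\begin{proof}
The first statement follows from Prop.~\ref{prop-decompose}, Prop.~\ref{prop-insep} and Prop.~\ref{prop-nilpotent}.

Suppose $V$ is separable on $T$. Then it is separable on each component $S_0$ of $S$. Let $h\in k(\bar S_0)\subset k(S_0)$. For every $j$, some $(V^n)^*h$ is a $p^j$-th power in $k(S_0)$. By separability, $h$ itself is a $p^j$-th power in $k(S_0)$. So $h$ is constant, $\bar S_0$ is a point, and Lem.~\ref{lem-point} applies.
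\end{proof}

\begin{rem}
\label{rem-limits}
We know no primitive invariant family of rank greater than one. Step 3 cannot exclude such a family, because in $p$-rank zero the subschemes $N_m$ do not satisfy \eqref{eq-unbounded}.

When $r$ and $\deg(\Lambda)$ are coprime, $M(r,\Lambda)$ is projective, so Lem.~\ref{lem-subvariety} applies to every closed subvariety with property ($*$). Otherwise, an invariant subvariety may meet the strictly semistable locus, and it is not clear that $\cA$ and $\tau$ extend across that locus. Thm.~\ref{thm-structure} covers only the cases where they do.
\end{rem}

\section{The ordinary case}

In this section, $X$ is ordinary and $\Bun$ is the smooth irreducible stack of $\mathrm{SL}_r$-bundles over $X$. Pulling back a family over $X\times S$ along the absolute Frobenius of $X\times S$ defines a $k$-morphism $\Phi:\Bun\rightarrow\Bun$. On $k$-points it is $E\mapsto F_{\abs}^*E$.

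Let $J$ be the Jacobian of $X$, and let $A\cong J^{r-1}$ be the kernel of the addition map $J^r\rightarrow J$. The direct sum of the Poincar\'e bundles, normalized at a point of $X$, gives a morphism
$$
\iota:A\rightarrow\Bun,\quad\text{with}\quad\Phi\circ\iota\cong\iota\circ[p]
$$

We use $\QQ_\ell$-cohomology with $\ell\neq p$ and ignore Tate twists. By a theorem of J.~Heinloth and A.~Schmitt \cite{HS}, extending one of M.~Atiyah and R.~Bott, the algebra $H^*(\Bun)$ is freely generated by the K\"unneth components of the Chern classes $c_2,\dots,c_r$ of the universal bundle. Let $\alpha\in H^2(\Bun)$ be the pushforward of $c_2$. For an integral closed substack $W$ of codimension $m$, let $\kappa(W)$ be the coefficient of $\alpha^m$ in its class $[W]$.

\begin{lem}
\label{lem-positive}
The class $\iota^*\alpha$ is ample, $\iota^*[W]=\kappa(W)(\iota^*\alpha)^m$, and $\kappa(W)$ is a positive rational number.
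\end{lem}
\begin{proof}
The first Chern class of a normalized Poincar\'e bundle lies in $H^1(X)\otimes H^1(J)$. So the family over $X\times A$ has $c_2\in H^2(X)\otimes H^2(A)$, and $c_i=0$ for $i\ge3$. Thus $\iota^*$ kills every generator except $\alpha$, and $\iota^*\alpha$ is the sum of the theta classes of the $r$ factors. This proves the first two statements.

For the last, we use products of Hecke lines (cf.~\cite{NR}). Let $\mathcal Q$ be the smooth stack classifying distinct points $x_1,\dots,x_m\in X$, a rank-$r$ bundle $G$ with $\det(G)\cong\cO(\sum x_i)$, and two-dimensional quotients $Q_i$ of the fibers $G_{x_i}$. Let $\mathcal P\rightarrow\mathcal Q$ be the $(\PP^1)^m$-bundle of one-dimensional quotients $Q_i\rightarrow\lambda_i$. The kernel $E$ of $G\rightarrow\bigoplus\lambda_i$ defines a morphism $\epsilon:\mathcal P\rightarrow\Bun$.

Equivalently, a point of $\mathcal P$ consists of $E$, the points $x_i$, and a line contained in a hyperplane in each $E_{x_i}$. So $\epsilon$ is smooth. On a fiber $P\cong(\PP^1)^m$ with hyperplane classes $h_i$, the family has total Chern class $1+[\mathrm{pt}]\otimes\sum h_i$. Therefore
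$$
\int_P\epsilon^*[W]=m!\,\kappa(W)
$$

Let $\mathfrak{sl}(E)$ be the bundle of traceless endomorphisms. The tangent line to the $i$-th factor of $P$ maps to the class of a principal part $\nu_i/z_i$ in $H^1(X,\mathfrak{sl}(E))$. Here $z_i$ is a local coordinate at $x_i$, and $\nu_i$ is a rank-one nilpotent endomorphism whose image and kernel are the chosen line and hyperplane. Rank-one nilpotent matrices span $\mathfrak{sl}_r$. By Serre duality, such classes therefore span $H^1(X,\mathfrak{sl}(E))$, even if finitely many points of $X$ are excluded.

Hence some fiber $P$ meets $W$ transversally at a smooth point of $W$. At that point, $\epsilon^{-1}(W)\rightarrow\mathcal Q$ is \'etale. Since $\epsilon^{-1}(W)$ has the same dimension as $\mathcal Q$, a general nearby fiber meets it in a nonempty finite set. So the integral is a positive integer.
\end{proof}

\begin{thm}
\label{thm-open}
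Let $Z\subsetneq\Bun$ be a nonempty closed subset with $\Phi^{-1}(Z)\subset Z$. Then $Z$ has codimension greater than $(r-1)g$.
\end{thm}
\begin{proof}
Suppose $Z$ has codimension $m\le(r-1)g=\dim(A)$. It has finitely many components $W_i$ of codimension $m$, because $\Bun$ has an open substack of finite type whose complement has codimension greater than $m$. Put $\kappa_i=\kappa(W_i)$. By Lem.~\ref{lem-positive}, we have $\iota^*[W_i]\neq0$, so every $W_i$ meets $\iota(A)$.

Since $\Bun$ is smooth, each component of $\Phi^{-1}(W_i)$ has codimension at most $m$. It is therefore one of the $W_j$. So, as cycles,
$$
\Phi^*[W_i]=\sum_j e_{ij}[W_j]
$$
where $e_{ij}\ge0$, and $e_{ij}>0$ precisely when $W_j\subset\Phi^{-1}(W_i)$. Restrict this identity to $A$, where $[p]^*$ acts on $H^{2m}(A)$ by $p^{2m}$. We obtain $\sum_je_{ij}\kappa_j=p^{2m}\kappa_i$. In other words, the matrix
$$
P_{ij}=\frac{e_{ij}\kappa_j}{p^{2m}\kappa_i}
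$$
is stochastic.

Choose a minimal nonempty set $I$ of indices such that $Z_I=\bigcup_{i\in I}W_i$ contains $\Phi^{-1}(Z_I)$. The restriction of $P$ to $I$ is an irreducible stochastic matrix of finite size. So every state is recurrent:
\begin{equation}
\label{eq-recurrent}
\sum_{n\ge1}(P^n)_{ii}=\infty\quad\text{for all }i\in I
\end{equation}

The nonempty closed sets $[p^n]^{-1}\iota^{-1}(Z_I)$ decrease with $n$. They stabilize at a set that is invariant under translation by all points of $p$-power order. These points are dense, since $A$ is ordinary. Hence $\iota(A)\subset W_i$ for some $i\in I$.

Now write $\Phi^n$ as the composition of the $p^n$-Frobenius $\Bun\rightarrow\Bun^{(n)}$ with the morphism $V_n$ given by pullback along $X\rightarrow X^{(n)}$. If $E=\bigoplus L_a$, then $\mathfrak{sl}(E)$ is the sum of $\cO^{\oplus(r-1)}$ and the bundles $L_a\otimes L_b^{-1}$ with $a\neq b$. Frobenius pullback is bijective on the cohomology of $\cO$ because $X$ is ordinary. It is bijective on the cohomology of a general line bundle of degree zero by Raynaud's theorem \cite[Thm.~4.1.1]{Ray}. Thus, as in \cite{MS}, the morphism $V_n$ is smooth at a general direct sum of line bundles.

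It follows that $V_n$ is smooth at the generic point of $W_i^{(n)}$. So the coefficient of $[W_i]$ in $(\Phi^n)^*[W_i]$ is either $0$ or $p^{mn}$. This gives $(P^n)_{ii}\le p^{-mn}$, which contradicts \eqref{eq-recurrent}.
\end{proof}

\begin{cor}
\label{cor-open}
Every nonempty open subset $U\subset M(r,\cO_X)$ contains a bundle $E$ with $F_{\abs}^*E\notin U$.
\end{cor}
\begin{proof}
Otherwise, the complement $Z$ of the preimage of $U$ in $\Bun$ satisfies $\Phi^{-1}(Z)\subset Z$. It contains the bundles that have a line subbundle of degree zero, and these form a locus of codimension $(r-1)(g-1)$.
\end{proof}

\begin{rem}
The theorem does not by itself show that the bundles which eventually lose stability are Zariski dense. The morphism $\Phi$ is not flat, so the closure of a set containing its own preimage need not have the same property.
\end{rem}

\section{An application: representations of the fundamental group}

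We return to an arbitrary curve $X$. Let $\rho:\pi_1(X)\rightarrow\PGL_r(\FF_q[[t]])$ be continuous. For each $m$, the reduction of $\rho$ modulo $t^m$ has finite image. By \'etale descent, it defines an Azumaya algebra $\cA_{\rho,m}$ over $X\times\Spec(k[t]/t^m)$. Write $\cA_{\rho,1}=\cEnd(E_0)$ and $\Lambda=\det(E_0)$. We call the class of $\deg(\Lambda)$ in $\mathbb Z/r\mathbb Z$ the \emph{degree} of $\rho$.

Assume this degree is prime to $r$, and write $q=p^f$. The transition matrices of $\cA_{\rho,1}$ have entries in $\FF_q$, so $(F_{\abs}^f)^*E_0\cong E_0\otimes N$ for a line bundle $N$. Hence $E_0$ is semistable, and therefore stable. Comparing degrees shows that $r$ divides $q-1$. In particular, $\mathrm{SL}_r\rightarrow\PGL_r$ is \'etale. So the algebras $\cA_{\rho,m}$ come from a unique formal deformation of $E_0$ with determinant $\Lambda$. We obtain a morphism
$$
\gamma:\Spec(k[[t]])\rightarrow M(r,\Lambda)
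$$
which we call the \emph{arc} of $\rho$.

Define $\Phi$ using $q$ and $N$, acting on families through the absolute Frobenius of their total space. Raising an element $u(t)\in\FF_q[[t]]$ to the $q$-th power gives $u(t^q)$. Applied to transition matrices, this shows that
\begin{equation}
\label{eq-arc}
\Phi(\gamma(t))=\gamma(t^q)
\end{equation}

\begin{thm}
\label{thm-rep}
Let $\rho$ have degree prime to $r$. If every bundle in the Zariski closure $T_0$ of its arc is strongly semistable, then the image of $\rho$ is virtually abelian.
\end{thm}
\begin{proof}
The variety $T_0$ is complete, since semistable bundles of rank $r$ and determinant $\Lambda$ are stable. By hypothesis, $\Phi$ is defined on all of $T_0$. By \eqref{eq-arc}, it maps $T_0$ to itself. Let $T$ be the normalization of $T_0$, with function field $K$ and universal algebra $\cA$. The arc lifts to $T$ and induces an embedding $K\subset k((t))$.

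We claim that for some finite \'etale cover $X'\rightarrow X$, the algebra $D=H^0(X'_K,\cA)$ has commutative centralizer in $\cA$. If $T$ is a point, take a cover that trivializes $\cA_{\rho,1}$. Otherwise, apply Lem.~\ref{lem-subvariety}, and take $X'$ and $S$ as in Prop.~\ref{prop-decompose}. We must show that the family $\cA'$ has rank one over each component $S_0$ of $S$.

Since $S\rightarrow T$ is finite and \'etale, $\gamma$ has finitely many lifts to $S$, and at least one lift $\tilde\gamma$ to $S_0$. The morphism $\Phi=V\circ F_S$ is bijective on fibers, so by \eqref{eq-arc} it permutes these lifts up to the substitution $t\mapsto t^q$. After passing to an iterate, we may assume that $\Phi(\tilde\gamma(t))=\tilde\gamma(t^q)$.

Suppose $\bar S_0$ has positive dimension. Choose a nonzero $h\in k(\bar S_0)$ that vanishes at the image of $\tilde\gamma(0)$. Then $h(\tilde\gamma(t))$ has finite order $e>0$, and $((\Phi^n)^*h)(\tilde\gamma(t))$ has order $q^ne$. On the other hand, by Prop.~\ref{prop-nilpotent}, for each $j$ there is an $n$ such that $(V^n)^*h$ is a $p^j$-th power. Then $(\Phi^n)^*h$ is a $q^np^j$-th power. So $p^j$ divides $e$ for every $j$, which is absurd. Hence $\bar S_0$ is a point, and the claim follows from Lem.~\ref{lem-point}.

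Now fix a base point $x\in X'$, and identify the fiber of $\gamma^*\cA$ at $x$ with $\Mat_r(k[[t]])$. A global section of $\cA_{\rho,m}$ over $X'$ is constant on a connected \'etale cover that trivializes $\rho$ modulo $t^m$. So its value at $x$ is fixed under conjugation by $\rho(\pi_1(X',x))$. Letting $m$ grow and inverting $t$, we see that this group centralizes
$$
D\otimes_Kk((t))\subset\Mat_r(k((t)))
$$
By the claim, $\rho(\pi_1(X',x))$ is abelian.
\end{proof}

\medskip
\end{document}
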